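\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Om}{\Omega}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\odd}{{\mathrm{odd}}}
\newcommand{\ev}{{\mathrm{ev}}}
\renewcommand{\d}{\delta}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The Hamiltonian structures of the equivariant Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The equivariant Toda lattice was introduced by Getzler \cite{G1,G2} to
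describe the equivariant Gromov-Witten invariants of $\CP^1$. Its flows are
Lax equations
\begin{equation} \label{Lax}
\eps\,\d K = [B,K-\nu\eps\p]
\end{equation}
for the difference operator $K=\Lambda+v+q\Lambda^{-1}$. Milanov and Tseng
\cite{MT} extended it to the bigraded operators
\begin{equation} \label{K}
K = \Lambda^k + \sum_{j=-m}^{k-1} v_j\Lambda^j .
\end{equation}
For $m=0$, one obtains the intermediate long wave (ILW) hierarchy and its
generalizations (Buryak and Rossi \cite{BR}, Takasaki \cite{T}).

At $\nu=0$, the bigraded hierarchy has two compatible Hamiltonian
structures (Carlet \cite{C}). The main result of \cite{G2} is that, for
$k=m=1$, the first of them has a deformation in $\nu$. The existence of a
second structure was left open there. Milanov and Tseng raised the question
again for general $k$ and $m$, as a test of whether the program of Dubrovin
and Zhang extends to equivariant quantum cohomology.

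In this paper, we answer the question by finding all of the Hamiltonian
structures, local or not, for all $k\ge1$ and $m\ge0$. Let $\nu\ne0$, and
let $\d$ be any one flow which is not a multiple of $\p$.
\begin{enumerate}
\item The pseudodifferential bivectors preserved by $\d$ form an explicit
family $P_f$, parametrized by $k+m$ functions of one variable. They are
compatible Hamiltonian operators, and every flow preserves them
(Theorem~\ref{main}).
\item The only \emph{rational} operators in this family are the scalar
multiples of the first Hamiltonian structure. Thus, the hierarchy is not
bihamiltonian, even if we admit weakly nonlocal operators with finite tail
\cite{MaN}, or arbitrary ratios of differential or difference operators
\cite{DK}. Likewise, its only rational recursion operators are the scalars
(Theorem~\ref{irrational}).
\item For $m\ge1$, one of the irrational operators $P_f$ deforms the second
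Hamiltonian structure. A rational deformation is obstructed exactly at
order $\nu^2$ if $k=m=1$, and at order $\nu$ otherwise
(Theorem~\ref{order}).
\end{enumerate}
The coefficients of our operators need not be polynomial or homogeneous. We
assume only that they are regular at one generic constant solution; this
does exclude operators such as those of Olver and Nutku \cite{ON}, which
have derivatives of the fields in their denominators.

In the dispersionless limit, nonlocal Hamiltonian structures depending on
functions of one variable go back to Ferapontov \cite{F}, and were
constructed for reductions of the Toda lattice by Carlet, Lorenzoni and
Raimondo \cite{CLR}. For one-component hierarchies, a class which includes
ILW, the existence of a local second structure has been tested order by
order in $\eps$ \cite{DLYZ,BXY}, and Santini \cite{S} has given
bihamiltonian formulations of ILW in a different, extended, formalism.
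Carpentier \cite{Ca} has conjectured that integrable equations of finite
order have rational recursion operators; by (2), the analogue for series in
$\eps$ is false.

Our construction adapts the method of G\"urses, Karasu and Sokolov
\cite{GKS} for deriving a recursion operator from a Lax pair: we apply it
near the critical points of the symbol of the Lax operator. For the
classification, we use the symbolic calculus of Gelfand and Dickey, in the
manner of Mikhailov and Novikov \cite{MN}. The proof of irrationality comes
down to the transcendence of the exponential function.

\section{Notation}

Fix $k\ge1$ and $m\ge0$, and let $N=k+m$. Let $\F$ be a field of
characteristic zero, and let $\nu\in\F$; if $\nu=0$, we assume that
$m\ge1$. With $K$ as in \eqref{K}, write
$$
\Lambda=e^y , \qquad \lambda = K-\nu y , \qquad \lambda_y=\p_y\lambda .
$$
Fix a point $v^0\in\F^N$ at which the Laurent polynomial $\lambda_y$ has
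$N$ distinct roots $\rho_1,\dots,\rho_N\in\F^\times$. If $m\ge1$, this
forces $v^0_{-m}\ne0$.

Let $\OO=\F[[v-v^0]]$, and let $\VV$ be the differential algebra of formal
power series, each in finitely many of the variables $\p^n(v_j-v_j^0)$,
$n\ge0$. Denote its field of fractions by $\QQ$, and the ideal generated by
the derivatives $\p^nv_j$, $n\ge1$, by $I$. An element of $\VV$ has
\textbf{degree} $g$ if it is an $\OO$-linear combination of monomials
containing $g$ derivatives in all. After enlarging $\F$, the algebras used
in \cite{G2} and \cite{MT} map to $\VV[[\eps]]$ by Taylor expansion. So do
holomorphic functions of the fields and finitely many of their derivatives,
defined near the constant solution $v^0$.

Functions of $y$ with coefficients in $\VV[[\eps]]$ are multiplied by the
rule
\begin{equation} \label{star}
a*b = \sum_{i,j\ge0} \frac{(-1)^j(\eps/2)^{i+j}}{i!\,j!}
(\p_y^i\p^ja)(\p^i\p_y^jb) .
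\end{equation}
With $\E=e^{\eps\p}$, this gives
$a\Lambda^i*b\Lambda^j=(\E^{-j/2}a)(\E^{i/2}b)\Lambda^{i+j}$, the product
of difference operators in \cite{G2}. Since $[y,a]=\eps\p a$, the Lax
operator in \eqref{Lax} is $\lambda$. We put
$$
\ad = \eps^{-1}[\lambda,\,\cdot\,] = \lambda_y\p-(\p\lambda)\p_y+O(\eps) .
$$

A \textbf{flow} is an evolutionary derivation $\d$ of $\VV[[\eps]]$ such
that $\d K=-\ad B$, where $B=\sum_{g\ge0}\eps^gB_g$ is a Laurent polynomial
in $\Lambda$ and the coefficients of $B_g$ have degree $g$. Note that $\d$
takes values in $I[[\eps]]$. The derivations $\d_n$ and $\bar\d_n$ of the
equivariant Toda lattice are flows, and so are their linear combinations.
We need only three explicit examples. Let
$$
\nabla=\eps^{-1}(\E^{1/2}-\E^{-1/2}) , \qquad \PP=\p/\nabla , \qquad
[n]=\frac{\E^{n/2}-\E^{-n/2}}{\E^{1/2}-\E^{-1/2}} .
$$
Then $B=K$ gives the flow $\nu\p$, and $B=\Lambda+[k]^{-1}v_{k-1}$ gives
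$\d_1$. When $N=1$, these coincide, and the ILW flow $\d_2$ is given by
$B=\Lambda^2+([2]v_0)\Lambda+v_0^2+\nu[2]\PP v_0$.

Let $\Psi=\VV((\p^{-1}))[[\eps]]$ be the algebra of pseudodifferential
operators, with adjoint $a\mapsto a^*$. An element of $\Psi$, or a matrix
over $\Psi$, is \textbf{rational} if the coefficient of each power of
$\eps$ has entries in the skew field $\QQ(\p)$ generated by $\QQ[\p]$. No
uniformity in $\eps$ is required. Since $\QQ(\p)((\eps))$ is a skew field,
rational matrices are closed under sums, products and inverses; they are
also closed under adjoints.

Let $\Om$ be the free left $\Psi$-module on the symbols $dv_j$, and let
$d:\VV[[\eps]]\to\Om$ be the differential, which commutes with $\p$. A flow
acts on $\Om$ by the Leibniz rule, with $\d(dv_j)=d(\d v_j)$. Write
$\d(dv)=A\,dv$, where $dv$ is the column with entries $dv_j$. An $N\times
N$ matrix $R$ over $\Psi$ is a \textbf{recursion operator} of $\d$ if
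$$
\d R=[A,R] .
$$
Equivalently, the endomorphism $dv\mapsto R\,dv$ of $\Om$, which we also
call $R$, commutes with $\d$. An $N\times N$ matrix $P$ over $\Psi$ is
\textbf{preserved} by $\d$ if
$$
\d P=AP+PA^* .
$$
By a \textbf{Hamiltonian structure} of $\d$, we mean a Hamiltonian operator
preserved by $\d$. This includes every Hamiltonian operator with respect to
which $\d$ has a Hamiltonian. The Jacobi identity is not used in our
uniqueness results, and we postpone its discussion to Section~\ref{ham}.

\section{The dispersion relations of the equivariant Toda lattice}

For $1\le l\le N$, let $\VV_l$ be the algebra obtained from $\VV$ by
allowing one more power series variable $t$, with $\p t=0$. We regard
$\lambda$ as an element of $\VV_l$ by putting $\Lambda=\rho_le^t$ and
$y=\log\rho_l+t$, where $\log\rho_l\in\F$ is a constant which may be chosen
arbitrarily.

By the implicit function theorem, the equation
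$$
\kappa^{-1}\bigl(\lambda(y+\kappa/2)-\lambda(y-\kappa/2)\bigr)=0
$$
has a unique solution $y_l(\kappa)\in\OO[[\kappa^2]]$ near $t=0$. Its value
$y_l=y_l(0)$ is the $l$th critical point of $\lambda$. Put
\begin{equation} \label{lambdal}
\lambda_l(\kappa) = \lambda(y_l(\kappa)\pm\kappa/2)
= u_l+h_l\kappa^2+O(\kappa^4) ,
\end{equation}
where $h_l=\frac18\lambda_{yy}(y_l)$ is a unit of $\OO$. The Jacobian
matrix $\p u_l/\p v_j=\Lambda^j|_{y=y_l}$ is an invertible Vandermonde
matrix. Thus, the critical values $u_l$ are coordinates:
$\OO=\F[[u_l-s_l]]$, where $s_l=u_l(v^0)$.

Let $p_\pm\in\OO[[\kappa]]$ be the values of $\Lambda$ at
$y_l(\kappa)\pm\kappa/2$; we suppress their dependence on $l$. Then
$p_-(\kappa)=p_+(-\kappa)$, and
\begin{equation} \label{pp}
p_+/p_-=e^\kappa , \qquad K(p_+)-K(p_-)=\nu\kappa .
\end{equation}

\begin{lemma} \label{trans}
If $\nu\ne0$, then $p_+$ and $p_-$ are algebraically independent over
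$\QQ$. If $\nu=0$, then $\kappa$ is transcendental over $\QQ(p_+,p_-)$. The
same statements hold over $\F$ after evaluation at $v^0$.
\end{lemma}
\begin{proof}
The series $\kappa$ and $e^\kappa$ are algebraically independent over any
field of coefficients of characteristic zero. If $\nu\ne0$, both lie in
$\QQ(p_+,p_-)$, by \eqref{pp}. If $\nu=0$, this field contains $e^\kappa$
and has transcendence degree one.
\end{proof}

The \textbf{dispersion relations} of a flow are the odd series
$$
\omega_l(\kappa) = B_0(p_+)-B_0(p_-) = c_l\kappa+O(\kappa^3) ,
\qquad c_l=(\p_yB_0)(y_l) .
$$
The flow is \textbf{dispersive} if $\omega_l\ne c_l\kappa$ for every $l$.

\begin{lemma} \label{dispersive}
\textup{(a)} If $\nu\ne0$, every flow not lying in $\F\p$ is dispersive.

\textup{(b)} For any $\nu$, the flow $\d_1$ \textup(or $\d_2$, if
$N=1$\textup) has $\omega_l\ne c_l\kappa$ for every $l$, even after
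evaluation at $v^0$.
\end{lemma}
\begin{proof}
Let $\nu\ne0$, and suppose that $\omega_l=c_l\kappa$. By \eqref{pp}, the
Laurent polynomial $\nu B_0-c_lK$ takes equal values at $p_+$ and $p_-$.
Lemma~\ref{trans} shows that $B_0=\nu^{-1}c_lK+b$ for some $b\in\OO$, and
hence
$$
\d K = c_l\,\p K-\bigl(\nu^{-1}(\p c_l)K+\p b\bigr)\lambda_y+O(\eps) .
$$
The coefficients of $\Lambda^{2k}$ and $\Lambda^k$ must vanish, so that
$c_l$ and $b$ lie in $\F$. Replacing $\d$ by $\d-c_l\p$, we may assume that
$B_0=0$.

Suppose that $B\ne0$, and let $\eps^gB_g$, $g\ge1$, be its leading term.
Let $\beta\Lambda^j$ be the highest term of $B_g$ if this has $j\ge0$, and
the lowest term otherwise. The coefficient of $\Lambda^{j+k}$, respectively
$\Lambda^{j-m}$, in $\d K$ vanishes; in either case, this says that
$\p\beta\in\OO\,\beta\,\p v_{-m}$. Since $\beta$ has positive degree,
$\p\beta$ involves a higher derivative than $\beta\,\p v_{-m}$ does. This
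contradiction proves (a).

For $\nu\ne0$, (b) follows from the first step above, carried out at $v^0$,
where $B_0$ is not a linear combination of $K$ and $1$. For $\nu=0$, we
have $N\ge2$, and $\omega_l=p_+-p_-$ is a nonzero element of $\F(p_+,p_-)$.
By Lemma~\ref{trans}, it is not a multiple of $\kappa$.
\end{proof}

\section{Functions of the Lax operator} \label{functions}

In this section, we construct recursion operators by multiplying $dK$ by a
function of $\lambda$, and reducing the result modulo the image of $\ad$.

Let $\MM_l$ be the free left $\VV_l((\p^{-1}))[[\eps]]$-module on the
symbols $dv_j$. The operator $\p$ acts on it by left multiplication, and
$\p_y$ acts on its coefficients, so that \eqref{star} makes it a bimodule
over $(\VV_l[[\eps]],*)$. Let $\MM=\bigoplus_l\MM_l$, and embed
$\Om[\Lambda^{\pm1}]$ in $\MM$ diagonally. An endomorphism of $\Om$ extends
linearly to an endomorphism of the bimodule $\MM$.

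\begin{lemma} \label{division}
Every element of $\MM$ has a unique expression
$$
\sum_{j=-m}^{k-1}\theta_j\Lambda^j+\ad Y , \qquad \theta_j\in\Om , \quad
Y\in\MM .
$$
\end{lemma}
\begin{proof}
By $\eps$-adic completeness, it suffices to treat $\eps=0$. Take $\p Y$ as
the unknown in place of $Y$, and filter by the order in $\p$. The
filtration is complete and exhaustive, and the associated graded map is a
sum of copies of
$$
\VV^N\oplus\bigoplus_l\VV_l \longrightarrow \bigoplus_l\VV_l , \qquad
(\theta,Y)\longmapsto\sum_j\theta_j\Lambda^j+\lambda_yY .
$$
This is bijective, because $\lambda_y$ is a unit multiple of $y-y_l$ in
$\VV_l$, and the matrix $\Lambda^j|_{y=y_l}$ is invertible.
\end{proof}

Introduce the algebra
$$
\CC = \prod_{l=1}^N \F[[s-s_l,\eps]] .
$$
We call the elements of the diagonal subalgebra $\F[[\eps]]$
\textbf{scalars}. For $f=(f_l)\in\CC$, let $f_*(\lambda)$ be the result of
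substituting $\lambda$ for $s$ in each $f_l$, using the product $*$ of
$\VV_l[[\eps]]$. The series converges: the coefficient of $\eps^g$ in the
$n$th $*$-power of $\lambda-s_l$ involves derivatives of order at most $g$,
and is divisible by $(\lambda-s_l)^{n-2g}$ for $n\ge2g$. By
Lemma~\ref{division}, there is a unique endomorphism $R_f$ of $\Om$ such
that
\begin{equation} \label{Rf}
f_*(\lambda)*dK = R_f(dK)+\ad Y , \qquad Y\in\MM .
\end{equation}
The map $f\mapsto R_f$ is $\F[[\eps]]$-linear, and $R_1=1$.

\begin{proposition} \label{invariant}
The operator $R_f$ is a recursion operator of every flow.
\end{proposition}
\begin{proof}
Let $\d_B=\d-\eps^{-1}[B,\,\cdot\,]$. The Lax equation and its differential
say that
\begin{equation} \label{dB}
\d_B\lambda=0 , \qquad \d_B\,dK=-\ad dB .
\end{equation}
In particular, $\d_B$ kills $f_*(\lambda)$ and commutes with $\ad$. Modulo
$\ad\MM$, we have
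\begin{align*}
\d_BR_f(dK) &\equiv \d_B(f_*(\lambda)*dK)=-\ad(f_*(\lambda)*dB)\equiv0 , \\
R_f(\d_B\,dK) &= -\ad R_f(dB)\equiv0 .
\end{align*}
The difference of the left-hand sides is $\sum_j[\d,R_f](dv_j)\Lambda^j$.
By the uniqueness in Lemma~\ref{division}, $[\d,R_f]=0$.
\end{proof}

We now calculate $R_f$ at constant solutions. Reducing the coefficients of
$\Psi$ modulo $I$, we obtain the commutative domain
$\OO((\xi^{-1}))[[\eps]]$, where $\xi$ is the image of $\p$. Let
$\alpha_l\in\Om$ be obtained from $dK=\sum_j\Lambda^jdv_j$ by substituting
$y_l(\eps\p)$ for $y$, with the powers of $\p$ written to the right of the
coefficients. At $\eps=0$, $\alpha_l$ equals $du_l$; hence, these elements
form a basis of $\Om$. Put
$$
a_l(\xi)=\eps^{-1}\omega_l(\eps\xi) .
$$
A flow is dispersive exactly when $\p_\xi^2a_l\ne0$ for every $l$.

\begin{lemma} \label{symbol}
Modulo $I$, we have $\d\alpha_l\equiv a_l(\xi)\alpha_l$ and
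$R_f\alpha_l\equiv f_l(\lambda_l(\eps\xi))\alpha_l$.
\end{lemma}
\begin{proof}
Modulo $I$, the flow $\d$ is $\OO$-linear, $B\equiv B_0$ and
$f_*(\lambda)\equiv f(\lambda)$. For $Y\in\MM_l$, we have
$$
a*Y\equiv a(y+\eps\xi/2)\,Y , \qquad Y*a\equiv a(y-\eps\xi/2)\,Y .
$$
Thus, the substitution $y=y_l(\eps\xi)$ kills the image of $\ad$, and sends
$dK$ to $\alpha_l$. Apply it to \eqref{dB} and \eqref{Rf}.
\end{proof}

\section{Expansion around constant solutions}

In this section, $\d$ is a dispersive flow. We show that it has no
recursion operators besides the operators $R_f$. We work in the basis
$\alpha_l$: writing $\d\alpha=\hat A\alpha$ and $R\alpha=F\alpha$, the
equation for a recursion operator becomes
\begin{equation} \label{F}
\d F=[\hat A,F] , \qquad \hat A\equiv\operatorname{diag}(a_l) \pmod I .
\end{equation}

\begin{lemma} \label{resonance}
A recursion operator which vanishes modulo $I$ is zero.
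\end{lemma}
\begin{proof}
Since $\bigcap_nI^n=0$, it is enough to show that if the coefficients of
$F$ lie in $I^n$, $n\ge1$, then they lie in $I^{n+1}$.

The module $I^n/I^{n+1}$ is the $n$th symmetric power of $I/I^2$ over
$\OO$, and $\p$ and $\d$ act on it $\OO$-linearly, by the Leibniz rule. The
differential $d$ embeds $(I/I^2)[[\eps]]$ in
$\bigoplus_l\OO[\xi][[\eps]]\alpha_l$, compatibly with $\p$ and $\d$. An
element of $(I^n/I^{n+1})[[\eps]]$ is therefore determined by components in
$\OO[\xi_1,\dots,\xi_n][[\eps]]$, indexed by $(l_1,\dots,l_n)$, on which
$\p$ and $\d$ act by multiplication by $\sum_r\xi_r$ and
$\sum_ra_{l_r}(\xi_r)$.

Modulo $I^{n+1}$, equation \eqref{F} says that each component of $F_{ij}$
is annihilated by
$$
a_i(\xi+\xi_1+\dots+\xi_n)-a_j(\xi)-\sum_{r=1}^na_{l_r}(\xi_r) .
$$
This series is nonzero, since $\p_\xi\p_{\xi_1}$ takes it to
$(\p_\xi^2a_i)(\xi+\xi_1+\dots+\xi_n)$. The components lie in the domain
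$\OO[\xi_1,\dots,\xi_n]((\xi^{-1}))[[\eps]]$, so they vanish.
\end{proof}

Write $\p_i=\p/\p u_i$.

\begin{lemma} \label{transport}
If a solution $F$ of \eqref{F} is congruent to $\operatorname{diag}(F_l)$
modulo $I$, where $F_l\in\OO((\xi^{-1}))[[\eps]]$, then for all $i$ and
$l$,
\begin{equation} \label{T}
(c_i-\p_\xi a_l)\,\p_iF_l+(\p_ia_l)\,\p_\xi F_l=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $J$ be the ideal generated by $I^2$ and the derivatives $\p^nv_j$,
$n\ge2$. Both $\p$ and $\d$ map $I$ into $J[[\eps]]$, and $I/J$ is free
over $\OO$ on the elements $\p u_i$. Modulo $J$, the Lax equation reads
$\d\lambda\equiv(\p_yB_0)\p\lambda-(\p B_0)\lambda_y$. Evaluating at $y_i$,
we see that $\d u_i\equiv c_i\,\p u_i$.

Now take the $l$th diagonal entry of \eqref{F} modulo $J$. The terms of
$\hat A$ and $F$ with coefficients in $I$ enter only through their matrix
commutators with diagonal matrices, and these have zero diagonal. There
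remains
$$
\d F_l\equiv(\p_\xi a_l)\,\p F_l-(\p_\xi F_l)\,\p a_l .
$$
The coefficient of $\p u_i$ in this congruence is \eqref{T}.
\end{proof}

\begin{theorem} \label{classify}
The map $f\mapsto R_f$ is an isomorphism from $\CC$ to the algebra of
recursion operators of the dispersive flow $\d$.
\end{theorem}
\begin{proof}
In this proof, $\lambda_l$ stands for $\lambda_l(\eps\xi)$. By
\eqref{lambdal},
$$
\p_i\lambda_l=\d_{il}+O(\eps^2) , \qquad
\p_\xi\lambda_l=2h_l\eps^2\xi+O(\eps^4) .
$$
Lemma~\ref{transport}, applied to $R_s$, shows that $\lambda_l$ is a
solution of \eqref{T}. Since $c_i-\p_\xi a_l\ne0$, any other solution $F_l$
satisfies
\begin{equation} \label{wedge}
(\p_iF_l)(\p_\xi\lambda_l)=(\p_i\lambda_l)(\p_\xi F_l) , \qquad
1\le i\le N .
\end{equation}

It follows that the series $a_l$ are distinct. Indeed, if $a_j=a_l$ with
$j\ne l$, we could take $F_l=\lambda_j$ and $i=j$ in \eqref{wedge}. The
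left-hand side would be $2h_l\eps^2\xi+O(\eps^4)$, and the right-hand side
$O(\eps^4)$.

Let $R$ be a recursion operator. Modulo $I$, its matrix $F$ commutes with
$\operatorname{diag}(a_l)$. Hence it is diagonal, and its entries $F_l$
satisfy \eqref{wedge}. The case $i=l$ gives $\p_\xi F_l=O(\eps^2)$, and
then the cases $i\ne l$ give $\p_iF_l=O(\eps^2)$. Thus $F_l$ is congruent
modulo $\eps$ to a function $g(u_l)$ of $u_l$ alone. The series
$\eps^{-1}(F_l-g(\lambda_l))$ again satisfies \eqref{wedge}. Iterating, we
find $f\in\CC$ such that $F_l=f_l(\lambda_l)$ for all $l$. By Lemmas
\ref{symbol} and \ref{resonance}, $R=R_f$. The same two lemmas show that
$R_f$ determines $f$, and that $R_fR_g=R_{fg}$.
\end{proof}

\section{Rational recursion operators} \label{rational}

In this section, we show that the obstruction to the rationality of $R_f$
is already present in its dispersionless limit. Until
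Theorem~\ref{irrational}, $f$ is independent of $\eps$, and $(R_{ij})$ is
the matrix of $R_f$ at $\eps=0$, in the basis $dv_j$.

Fix $l$, and embed $\VV_l$ in $\QQ((\kappa))$ by the substitution
$y=y_l(\kappa)+\kappa/2$. This sends $\lambda$ to the even series
$\lambda_l(\kappa)$, and $\lambda_y$ to a series with a simple zero. It
also embeds $\QQ(\Lambda)$, by $\Lambda\mapsto p_+$. Denoting even and odd
parts in $\kappa$ by superscripts, we have
$\phi(p_\pm)=\phi^\ev\pm\phi^\odd$ for $\phi\in\QQ(\Lambda)$.

Let $D$ be the extension of $\p$ which kills $\lambda$:
$$
D=\p-\frac{\p\lambda}{\lambda_y}\,\p_y .
$$
It preserves $\QQ(\Lambda)$, and its action there is independent of $l$. On
$\QQ((\kappa))$, it is determined by the odd series
$$
D\kappa=-\frac{\p\lambda_l}{\p_\kappa\lambda_l}
=-\frac{\p u_l}{2h_l}\,\kappa^{-1}+O(\kappa) .
$$
Thus $D$ preserves parity, preserves $\QQ[[\kappa^2]]$, and lowers the
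valuation of every nonzero odd series by exactly $2$. It is bijective on
odd series, and its inverse raises the valuation. The odd series therefore
form a module over $\QQ((\p^{-1}))$, on which $\p$ acts by $D$.

\begin{lemma} \label{eigen}
Let $\gamma_j=\Lambda^j/\lambda_y$. Then
$\sum_i(R_{ij})^*\gamma_i^\odd=f_l(\lambda)\,\gamma_j^\odd$.
\end{lemma}
\begin{proof}
At $\eps=0$, the coefficient of $dv_j$ in \eqref{Rf} is an identity in
$\VV_l((\p^{-1}))$ of the form
$$
f_l(\lambda)\Lambda^j=\sum_i\Lambda^iR_{ij}
+\lambda_y\sum_n\bigl(Y_n\p^{n+1}+(DY_n)\p^n\bigr) , \qquad Y_n\in\VV_l .
$$
Apply to it the linear map
$$
\sum_nZ_n\p^n\longmapsto\sum_n(-D)^n(Z_n/\lambda_y)^\odd ,
$$
which converges because each $Z_n/\lambda_y$ has at most a simple pole. The
two terms containing $Y_n$ cancel, and the lemma follows.
\end{proof}

Suppose now that $(R_{ij})$ is rational. By the Ore property, there is a
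nonzero $b\in\QQ[\p]$ such that the operators $b_i=b\,(R_{i0})^*$ are all
differential. Define elements of $\QQ(\Lambda)$, independent of $l$, by
$$
\phi_n=D^nb(D)\gamma_0 , \qquad \psi_n=D^n\sum_ib_i(D)\gamma_i ,
\qquad n\ge0 .
$$
Since $\gamma_0$ has a simple pole at $\kappa=0$, we see that
\begin{equation} \label{poles}
\text{$\phi_n^\ev$ is regular, and $\phi_n^\odd$ has a pole of order
$e_n=2(n+\operatorname{ord}b)+1$.}
\end{equation}
By Lemma~\ref{eigen}, $\psi_n^\odd=f_l(\lambda)\phi_n^\odd$. In terms of
the rational functions of two variables
$$
G_n(z_1,z_2)=\frac{\psi_n(z_1)-\psi_n(z_2)}{\phi_n(z_1)-\phi_n(z_2)} ,
$$
this says that
\begin{equation} \label{G}
G_n(p_+,p_-)=f_l(\lambda) \qquad \text{for all $n$ and $l$.}
\end{equation}

Denote by a dot the $\QQ$-linear derivation
$\lambda_y^{-1}\p_y=(\p_\kappa\lambda_l)^{-1}\p_\kappa$. It too preserves
$\QQ(\Lambda)$, parity, and $\QQ[[\kappa^2]]$. Let $\Gamma_1$, $\Gamma_2$
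and $\Gamma_{12}$ be the values at $(p_+,p_-)$ of the functions obtained by
applying it to $G_0$ in the first variable, in the second, and in both.
Differentiating \eqref{G}, we find that $\Gamma_1+\Gamma_2=f_l'(\lambda)$.

\begin{lemma} \label{key}
Suppose that, for every $n$, the function $G_n-G_0$ and its partial
derivatives of order at most $2$ vanish at $(p_+,p_-)$. Then $f_l$ is
constant.
\end{lemma}
\begin{proof}
The mixed second derivative of $G_n\cdot(\phi_n(z_1)-\phi_n(z_2))
=\psi_n(z_1)-\psi_n(z_2)$ is zero. Evaluating it at $(p_+,p_-)$, and using
the hypothesis, we obtain
$$
2\Gamma_{12}\,\phi_n^\odd+f_l'(\lambda)\,\dot\phi_n^\odd
=(\Gamma_1-\Gamma_2)\,\dot\phi_n^\ev .
$$
By \eqref{poles}, the order of the pole on the right is bounded
independently of $n$, while
$$
\dot\phi_n^\odd/\phi_n^\odd=-\frac{e_n}{2h_l}\,\kappa^{-2}+O(1) .
$$
If $f_l$ is not constant, then $f_l'(\lambda)$ is a unit of
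$\QQ[[\kappa]]$. Since the numbers $e_n$ are distinct, the left-hand side
then has a pole of order at least $e_n+2$ for all $n$ with at most one
exception. This is a contradiction.
\end{proof}

\begin{theorem} \label{irrational}
Let $\nu\ne0$. The operator $R_f$, $f\in\CC$, is rational if and only if
$f$ is a scalar. Hence, every rational recursion operator of a flow
$\d\notin\F\p$ is a scalar.
\end{theorem}
\begin{proof}
First, let $f$ be independent of $\eps$, and suppose that $R_f$ is rational
at $\eps=0$. By \eqref{G} and Lemma~\ref{trans}, $G_n=G_0$ identically.
Lemma~\ref{key} shows that each $f_l$ is constant. A second application of
Lemma~\ref{trans} shows that $G_0=f_l$ identically. Since $G_0$ does not
depend on $l$, $f$ is a scalar.

Now let $f=\sum_g\eps^gf^{(g)}$ be any element of $\CC$ which is not a
scalar, and let $f^{(g)}$ be its first coefficient which is not a scalar.
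The coefficient of $\eps^g$ in $R_f$ is the value of $R_{f^{(g)}}$ at
$\eps=0$, which we have just shown is not rational. The last assertion
follows from Lemma~\ref{dispersive} and Theorem~\ref{classify}.
\end{proof}

\section{Hamiltonian structures} \label{ham}

In this section, we pass from recursion operators to Hamiltonian
structures. Represent a covector by $X=\sum_{j=-m}^{k-1}X_j\Lambda^{-j}$,
and a vector by the corresponding variation of $K$. The \textbf{first
Hamiltonian structure} is
$$
P_1(X)=(\ad X_{<0})_{>0}-(\ad X_{\ge0})_{\le0} ,
$$
where the subscripts select powers of $\Lambda$. It is a skew-adjoint
matrix over $\VV[\p][[\eps]]$, and the formula is unaffected if other
powers of $\Lambda$ are added to $X$. For $\nu=0$, it is the first
structure of \cite{C}. For $k=m=1$, in the variables $v$ and $u=\log q$, it
is Getzler's operator
$$
\begin{bmatrix} \nu\p & \nabla \\ \nabla & 0 \end{bmatrix} .
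$$
Its invariance under the Toda flows is known (\cite{G2}; see \cite{MT} for
the bigraded case). We give a proof which also produces its inverse, in the
spirit of the symplectic forms of Krichever and Phong \cite{KP}.

\begin{proposition} \label{first}
The operator $P_1$ is preserved by every flow, and has a rational inverse
$S$ with entries in $\Psi$.
\end{proposition}
\begin{proof}
For $\theta\in\Om$, the highest and lowest powers of $\Lambda$ in
$\ad(\theta\Lambda^j)$ are $\Lambda^{j+k}$ and $\Lambda^{j-m}$. Their
coefficients are obtained from $\theta$ by operators which at $\eps=0$ have
order one, with leading coefficients $k$ and $-mv_{-m}$ (or $-\nu$, if
$m=0$). These operators are invertible in $\Psi$. Hence $\ad$ is bijective
on $\Om((\Lambda^{-1}))$ and on $\Om((\Lambda))$, and there are unique
series
$$
Y_-\in\Lambda^{-1}\Om[[\Lambda^{-1}]] , \qquad Y_+\in\Om[[\Lambda]]
$$
with $\ad Y_\pm=dK$. The doubly infinite series $Z=Y_--Y_+$ satisfies $\ad
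Z=0$ and $P_1(Z)=dK$. If $\sum_iS_{ji}\,dv_i$ is the coefficient of
$\Lambda^{-j}$ in $Z$, it follows that $P_1S=1$. Since $\Psi$ lies in a
skew field, $S$ is a two-sided inverse of $P_1$, and so it is rational.

Define a matrix-valued pairing on $\Om$ by
$\langle\sum_i a_i\,dv_i,\sum_j b_j\,dv_j\rangle=(a_i^*b_j)$. Extend it to
a pairing between Laurent polynomials and doubly infinite series, by
pairing the coefficient of $\Lambda^j$ with that of $\Lambda^{-j}$. Since
$\p^*=-\p$, the operators $\ad$ and $[B,\,\cdot\,]$ are skew for this
pairing. We have $S=\langle dK,Z\rangle$. By \eqref{dB} and the injectivity
of $\ad$, we have $\d_BY_\pm=-dB$, and hence $\d_BZ=0$. Therefore
$$
\d S+A^*S+SA=\langle\d_B\,dK,Z\rangle+\langle dK,\d_BZ\rangle
=\langle dB,\ad Z\rangle=0 .
$$
Multiplying on both sides by $P_1$, we obtain $\d P_1=AP_1+P_1A^*$.
\end{proof}

To formulate the Jacobi identity for nonlocal operators, we use the
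symbolic calculus. Expand a local $r$-vector field in a Taylor series at
$v^0$. Its term of degree $n$ in $v-v^0$ is a tensor with $r$ upper and $n$
lower indices. Each index carries a variable $\xi_i$, which stands for $\p$
acting on the corresponding factor, and the components of the tensor are
polynomials on the hyperplane $\sum_i\xi_i=0$. The Schouten bracket of two
such tensors is the suitably symmetrized sum of the contractions of an
upper index of one with a lower index of the other. In each factor, the
variable of the contracted index is eliminated by the relation
$\sum_i\xi_i=0$.

If both tensors have at least two indices, this substitution imposes no
further relation on the variables of either factor. For such tensors, we
may therefore allow the components to be Laurent series in $\eps$ whose
coefficients are \emph{rational} functions of the $\xi_i$. The bracket
still satisfies the graded Jacobi identity, which only expresses the fact
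that the order of two contractions is immaterial.

A matrix $P$ over $\Psi$ has Taylor coefficients $P_{(n)}$, with components
in
$$
\F[\xi_1,\dots,\xi_n]((\xi^{-1}))[[\eps]] .
$$
We call $P$ a \textbf{Hamiltonian operator} if it is skew-adjoint, each
$P_{(n)}$ is the expansion at $\xi=\infty$ of a tensor of the kind just
described, and the Schouten bracket $[P,P]$ vanishes. For differential
operators, this is the usual definition.

\begin{theorem} \label{main}
Let $\nu\ne0$, and let $\d$ be a flow not lying in $\F\p$.

\textup{(a)} The matrices over $\Psi$ preserved by $\d$ are exactly the
operators $P_f=R_fP_1$, $f\in\CC$.

\textup{(b)} The operators $P_f$ are compatible Hamiltonian operators,
preserved by every flow.

\textup{(c)} The operator $P_f$ is rational if and only if $f$ is a scalar.
In particular, every local or rational Hamiltonian structure of $\d$ lies
in $\F[[\eps]]\,P_1$.
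\end{theorem}
\begin{proof}
By Proposition~\ref{first}, $P$ is preserved by a flow if and only if $PS$
is a recursion operator of that flow, and $P$ is rational if and only if
$PS$ is. Thus (a) follows from Lemma~\ref{dispersive} and
Theorem~\ref{classify}, and (c) from Theorem~\ref{irrational}.

By Proposition~\ref{invariant}, $P_f$ is preserved by every flow. Since
$P_f$ is linear in $f$, it remains to show that it is a Hamiltonian
operator. For this, we may take $\d$ to be the flow of
Lemma~\ref{dispersive}(b).

In the basis $\alpha_l$, the invariance of $P_1$ implies that
$(a_i(\xi)+a_j(-\xi))(P_1)_{ij}\equiv0$ modulo $I$. The series $a_l$ are
odd and distinct, so $P_1$ is diagonal modulo $I$. Since
$f_l(\lambda_l(\eps\xi))$ is even in $\xi$, the recursion operator
$(P_f+P_f^*)S$ vanishes modulo $I$. By Lemma~\ref{resonance}, $P_f$ is
skew-adjoint.

The vector field $\d$ vanishes at $v^0$, and its linear part there is
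diagonal in the basis $\alpha_l|_{v^0}$. The bracket with this linear part
multiplies the component of a tensor with indices $l_1,\dots,l_r$, upper or
lower, by
\begin{equation} \label{res}
\pm\sum_{i=1}^ra_{l_i}(\xi_i)\big|_{v^0} , \qquad \xi_1+\dots+\xi_r=0 .
\end{equation}
For $r\ge3$, this is nonzero: on eliminating $\xi_3$ and applying
$\p_{\xi_1}\p_{\xi_2}$, we obtain the second derivative of $a_{l_3}$.

For $n\ge1$, the invariance of $P=P_f$ expresses each component of
$P_{(n)}$, multiplied by a factor \eqref{res} with $r=n+2$, in terms of
$P_{(0)},\dots,P_{(n-1)}$ and the Taylor coefficients of $\d$. The entries
of $P_{(0)}$ lie in $\F[\xi][[\eps]]$, by Lemma~\ref{symbol}. By induction,
each $P_{(n)}$ is a series in $\eps$ with rational coefficients, so that
$[P,P]$ is defined. The graded Jacobi identity gives $[\d,[P,P]]=0$. If
$[P,P]$ were nonzero, the components of its lowest Taylor coefficient would
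be annihilated by factors \eqref{res} with $r\ge3$, which is impossible.
\end{proof}

For example, if $k=m=1$, the eigenvalues of the leading term of $P_sS=R_s$
are
$$
u_\pm=v\pm\sqrt{\nu^2+4q}-\nu\log\frac{\nu\pm\sqrt{\nu^2+4q}}{2} .
$$
At $\nu=0$, these are the canonical coordinates $v\pm2\sqrt q$ of the Toda
chain.

\section{The non-equivariant limit}

In this section, $m\ge1$, the parameter $\nu$ is a formal variable, and the
point $v^0$ satisfies the condition of Section~1 at $\nu=0$. We adjoin
$\nu$ to the power series variables, with $\p\nu=0$ and $d\nu=0$. The
constructions of Section~\ref{functions} and Proposition~\ref{first} apply
without change. On extending scalars to $\F((\nu))$, the operators
$P_f=R_fP_1$ become Hamiltonian structures as in Theorem~\ref{main}. We call
a matrix over $\Psi[\nu]/(\nu^r)$ rational if the coefficient of each power
of $\nu$ is.

Let $Q$ be the second Hamiltonian structure of the bigraded Toda hierarchy.
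Carlet's formula for it (\cite{C}, Section~4) has the form
\begin{equation} \label{Q}
Q(X)=-\half(K*C+C*K)+\ad Y , \qquad C=(\ad X)_{\le0} ,
\end{equation}
where $\nu=0$, and $Y$ is a Laurent polynomial depending linearly on $X$.

\begin{theorem} \label{order}
\textup{(a)} The Hamiltonian structure $P_s$ equals $Q$ at $\nu=0$.

\textup{(b)} Let $r\ge2$. There is a rational matrix over
$\Psi[\nu]/(\nu^r)$ which is preserved by $\d_1$ and equals $Q$ at $\nu=0$
if and only if $r=2$ and $k=m=1$. In that case, it may be chosen to be a
local Hamiltonian operator.
\end{theorem}
\begin{proof}
We have $P_1(X)=-C+\ad X_{<0}$. At $\nu=0$, \eqref{Q} therefore shows that
$Q(X)\equiv K*P_1(X)$ modulo the image of $\ad$. By \eqref{Rf} and
Lemma~\ref{division}, $Q=R_sP_1$, which proves (a).

If $k=m=1$, then $\d_1v=\nabla q+\nu\p v$ and $\d_1u=\nabla v$. Put
$w=v-\half\nu\PP u$ and $\d=\d_1-\half\nu\p$. Then
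$$
\d u=\nabla w , \qquad \d w=\nabla e^u+\tfrac14\nu^2\p\PP u .
$$
Modulo $\nu^2$, this is the Toda chain. Hence, the operator $Q$, written in
the variables $(w,u)$, is a local Hamiltonian structure of $\d_1$ modulo
$\nu^2$.

Conversely, let $P$ be a rational matrix as in (b). By
Lemma~\ref{dispersive}(b), Theorem~\ref{classify} applies to $\d_1$ at
$\nu=0$. Applying it to successive powers of $\nu$, we find that $PS=R_f$,
where $f\in\CC[\nu]/(\nu^r)$ and $f\equiv s$ modulo $\nu$. Set $\eps=0$.
The derivation of \eqref{G} remains valid over $\QQ[\nu]/(\nu^r)$, with a
common denominator $b\in\QQ[\p]$. Thus $G_n-G_0$ vanishes at $(p_+,p_-)$
modulo $\nu^r$.

Let $p_\pm^0$ be the values of $p_\pm$ at $\nu=0$, and let
$\mathfrak{o}\subset\QQ(z_1,z_2)$ be the ring of functions regular at
$(p_+^0,p_-^0)$. This is a discrete valuation ring, with uniformizer
$\eta=K(z_1)-K(z_2)$ and residue field $\QQ(p_+^0,p_-^0)$. By
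\eqref{poles}, $G_n\in\mathfrak{o}[\nu]/(\nu^r)$. Suppose that, for some
$e<r$,
$$
G_n-G_0=\sum_{i=0}^eH_i\,\eta^i\nu^{e-i} , \qquad
H_i\in\mathfrak{o}[\nu]/(\nu^r) .
$$
By \eqref{pp}, $\eta(p_+,p_-)=\nu\kappa$. Evaluating at $(p_+,p_-)$ and
taking the coefficient of $\nu^e$, we obtain a polynomial equation for
$\kappa$ over the residue field. Lemma~\ref{trans} shows that each $H_i$
lies in the ideal $(\eta,\nu)$. By induction on $e$, we have
$G_n-G_0\in(\eta,\nu)^r$. We set $\nu=0$ from now on, and conclude that
$$
G_n-G_0\in\eta^r\mathfrak{o} .
$$
If $r\ge3$, Lemma~\ref{key} shows that $f_l=s$ is constant, which is
absurd.

There remains the case $r=2$ and $N\ge3$. The functions $G_n$ have the same
first derivatives at $(p_+,p_-)$, and their value there is $K(p_+)$.
Differentiating the definition of $G_n$ in $z_1$, we find that
$$
2\Gamma_1\phi_n^\odd=\dot\psi_n(p_+)-K(p_+)\dot\phi_n(p_+) .
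$$
Since $\Gamma_2(\kappa)=\Gamma_1(-\kappa)$ and $\Gamma_1+\Gamma_2=1$, we
have $\Gamma_1\ne0$. Hence $g_n=\phi_n^\odd/\phi_0^\odd$ lies in
$\QQ(p_+)$. It is even, has a pole of order $2n$, and satisfies
\begin{equation} \label{gn}
\phi_n(p_+)-\phi_n(p_-)=g_n\bigl(\phi_0(p_+)-\phi_0(p_-)\bigr) .
\end{equation}

The series $p_\pm$ are two of the $N$ roots of the equation $K(z)=\lambda$.
The critical points of $K$ in $\QQ^\times$ are simple, and its critical
values $u_1,\dots,u_N$ are distinct. Thus, the Galois group of this
equation over $\overline\QQ(\lambda)$ is transitive and generated by
transpositions, and so is the full symmetric group. A third root $p'$ lies
in $\overline\QQ[[\kappa^2]]$. The series $\phi_n(p')$ is regular, since
$\phi_n$ has poles only at $0$, $\infty$ and the critical points. Apply the
transposition of $p_-$ and $p'$ to \eqref{gn}, and take even parts:
$$
\phi_n^\ev-\phi_n(p')=g_n\bigl(\phi_0^\ev-\phi_0(p')\bigr) .
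$$
The left-hand side is regular for all $n$, so that
$\phi_0(p_+)+\phi_0(p_-)=2\phi_0(p')$. The same transposition gives
$\phi_0(p_+)+\phi_0(p')=2\phi_0(p_-)$. Together, these equations imply that
$\phi_0(p_+)=\phi_0(p_-)$, contradicting \eqref{poles}.
\end{proof}

\end{document}
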